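\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\ZZ}{\boldsymbol{Z}}
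\newcommand{\hx}{\hat{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\int_\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{#1}}}

\title{The sharp well-posedness threshold for a phase field model of Cahn--Hilliard type with phase-dependent elasticity and damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a three-dimensional diffuse interface model for tumour growth in which the elasticity tensor depends on the phase and on tissue damage. A Cahn--Hilliard system is coupled to a nutrient equation, to quasi-static elasticity and to a differential inclusion for the damage, without viscosity or $p$-Laplacian regularisation. We prove that global weak solutions are unique, depend Lipschitz continuously on the initial data and have bounded strain at positive times whenever the ratio between the largest and the smallest shear stiffness is less than $25/9$, whatever the bulk modulus. The constant is optimal for the multispecies model. With six order parameters, we construct a smooth material whose ratio is exactly $25/9$, for which a smooth solution blows up in finite time and then continues in two different ways.
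\end{abstract}

\section{Introduction}

A growing tumour deforms its surroundings, and the resulting stress influences its further growth. Phase field models describe this feedback by coupling a Cahn--Hilliard equation to linear elasticity (see, e.g., \cite{Lima,GLS}), as the Cahn--Larch\'e system does for alloys \cite{Gar03,Gar05}. Cavalleri \cite{Cav} added a variable for the damage caused by surgery and proved the existence of weak solutions. Her proof uses a viscous stress and a $p$-Laplacian, with $p$ larger than the dimension, in the damage equation. She points out that the elasticity tensor ought to depend on the phase, which her method does not allow, and she leaves uniqueness open.

For quasi-static elasticity, the combination of these two questions is an old difficulty. Weak solutions with a phase-dependent tensor exist by \cite{Gar03,Gar05,GLS}; see \cite{HK} for systems with damage. However, the uniqueness theorems of \cite{Gar03,GLS}, like the poroelastic one in \cite{RSBR}, require a constant tensor. In this work we determine how much the stiffness may vary before the model can cease to predict a unique evolution. We include the following features.
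\begin{enumerate}[(i)]
\item Any number of \textit{cell species}, as in multiphase tumour models \cite{GLNS}.
\item An anisotropic \textit{elasticity tensor depending on the phase and on the damage}. Soft tissues are nearly incompressible, so we want no restriction on the size or the variation of the bulk modulus.
\item \textit{No regularising terms}. Since growth is slow, the body is in mechanical equilibrium, and the damage diffuses through the ordinary Laplacian.
\end{enumerate}

\head{The PDEs system.} Let $\Omega\subset\RR^3$ be a smooth bounded domain with boundary $\Gamma$. In $Q:=\Omega\times(0,T)$ we consider
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\varphi-\Delta\mu=U(\varphi,\sigma,W_{,\eps},z),\label{ch1}\\
&\mu=-\Delta\varphi+\Psi'(\varphi)+W_{,\varphi}(\varphi,\eps(\uu),z),\label{ch2}\\
&\partial_t\sigma-\Delta\sigma=S(\varphi,\sigma,z),\label{nut}\\
&-\diver W_{,\eps}(\varphi,\eps(\uu),z)=\bb,\label{ela}\\
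&\partial_tz-\Delta z+\partial I_{[0,1]}(z)+\pi(z)+W_{,z}(\varphi,\eps(\uu),z)\ni0.\label{dam}
\end{align}
\end{subequations}
The order parameter $\varphi$ and the chemical potential $\mu$ take values in $\RR^N$, with $N=1$ for a mixture of healthy and tumour cells. The other unknowns are the nutrient $\sigma$, the displacement $\uu$, with symmetric gradient $\eps(\uu)$, and the damage $z\in[0,1]$. The body force $\bb$ is given.

\subsection{Derivation of the model}

The free energy of the tissue is
\[
\mathscr E(\varphi,\uu,z)=\into\tfrac12|\nabla\varphi|^2+\Psi(\varphi)+\tfrac12|\nabla z|^2+\widehat\pi(z)+W(\varphi,\eps(\uu),z)\dd x,
\]
where $\widehat\pi\ge0$ is a primitive of $\pi$ on $[0,1]$. Equations \eqref{ch1} and \eqref{nut} are mass balances, with $\mu=\delta\mathscr E/\delta\varphi$. Equations \eqref{ela} and \eqref{dam} balance the macroscopic and the microscopic forces. The derivation is that of \cite{Cav}, with inertia and viscous stress omitted and $p=2$.

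\head{Boundary and initial conditions.} We prescribe
\begin{equation}\label{bc}
\begin{gathered}
\partial_{\boldsymbol\nu}\varphi=\partial_{\boldsymbol\nu}\mu=0,\quad \partial_{\boldsymbol\nu}\sigma=\partial_{\boldsymbol\nu}z=0,\quad \uu=\boldsymbol0\quad\text{on }\Gamma\times(0,T),\\
(\varphi,\sigma,z)(0)=(\varphi_0,\sigma_0,z_0)\quad\text{in }\Omega.
\end{gathered}
\end{equation}

\head{Choice of the elastic energy density.} For symmetric matrices $e$ we set
\[
W(\varphi,e,z)=\tfrac12\,\C(\varphi,z)(e-\R\varphi):(e-\R\varphi),
\]
where the symmetric eigenstrain $\R\varphi$ is linear in $\varphi$. Let $e^D:=e-\frac13(\tr e)I$. The \emph{shear contrast} of $\C$ is $K(\C):=M/m$, where $m$ and $M$ are the best constants such that, for all $(\varphi,z)$,
\begin{equation}\label{shear}
\C e:e\ge m|e^D|^2\quad\text{for all }e,\qquad \C e:e\le M|e|^2\quad\text{whenever }\tr e=0.
\end{equation}
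For an isotropic material, $\C e=2G(\varphi,z)e^D+k(\varphi,z)(\tr e)I$, this is simply $K(\C)=\sup G/\inf G$. The bulk modulus $k$ plays no role.

\subsection{Aim of the paper}

We prove that \emph{problem \eqref{sys}--\eqref{bc} is globally well-posed for every $N$ and every material of shear contrast at most $K$ if and only if $K<25/9$}. Below this value, all weak solutions are unique and regular (Theorem~\ref{thmA}). At this value, both properties can fail for smooth data (Theorem~\ref{thmB}).

\head{Mathematical difficulties.}
\begin{itemize}
\item The terms $W_{,\varphi}$ and $W_{,z}$ are quadratic in the strain, and the energy bounds them only in $L^1$. To control them we need $\int_{B_\rho}|\nabla\uu|^2\le C\rho^\nu$ with $\nu>1$, for coefficients that are merely measurable. De Giorgi's example \cite{DG} shows that this fails for general elliptic systems. Koshelev \cite{Kos} used power weights to find a sharp sufficient condition on the full ellipticity ratio, but that ratio is very large for a nearly incompressible body. We also use a power weight. The new ingredient is a test function whose weighted strain differs from $\eps(\uu)$ by a pure shear, together with a sharp inequality for it (Lemma~\ref{key}).

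\item A singular solution of the elasticity system does not by itself produce a singular evolution, because one tensor $\C(\varphi)$ must generate both the stress and the force that drives $\varphi$. We prescribe a self-similar solution and then find the constitutive law. This strategy goes back to \cite{GM68}, and was used for evolution problems in \cite{SJ,Moo,Tao}. Here it has to be carried out with no loss in the contrast.

\item The two continuations after blow-up are self-similar solutions with the same trace, as in \cite{GGM,JS}. Cutting them off produces different sources. We remove this discrepancy by a gluing argument in the spirit of \cite{ABC}.
\end{itemize}

\head{Plan of the paper.} Section~\ref{s2} contains the hypotheses and the statements. Theorem~\ref{thmA} is proved in Section~\ref{s3} and Theorem~\ref{thmB} in Section~\ref{s4}.

\section{Main results}\label{s2}

\subsection{Notation and preliminaries}

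\textbf{Notation.} Function spaces are over $\Omega$ unless otherwise stated, $\norm\cdot$ is the $L^2$ norm and $\langle\cdot\rangle$ is the mean value. The inverse of the Neumann operator $-\Delta$ on functions of zero mean is $\mathcal N$, and $\norm\zeta_*:=\norm{\nabla\mathcal N\zeta}$. We write $r=|x|$, $\hx=x/r$ and $\ba\odot\bc=\frac12(\ba\otimes\bc+\bc\otimes\ba)$. A dot stands for $r\partial_r$. The constant $C$ may change from line to line.

\head{Useful inequalities.} Set $\norm F_\pm^2:=\int_{\RR^3}|F|^2r^{\pm1}\dd x$. For $\vv\in H^1(\RR^3;\RR^3)$ we have the weighted Korn inequalities
\begin{equation}\label{korn}
\norm{\nabla\vv}_\pm\le C\norm{\eps(\vv)^D}_\pm.
\end{equation}
Indeed, $|(\ba\odot\xi)^D|^2\ge\frac12|\ba|^2|\xi|^2$, so $\nabla\vv$ is obtained from $\eps(\vv)^D$ by a smooth Fourier multiplier of degree zero. Such multipliers are bounded on $L^2$ with the $A_2$ weights $r^{\pm1}$ \cite[Chapter V]{Ste}.

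\head{The Neumann Laplacian.} Let $A:=I-\Delta$ with Neumann conditions, and $\norm\zeta_\theta:=\norm{A^{\theta/2}\zeta}$. For $\theta=1$ and $\theta=-1$ these are the norms of $H^1$ and $(H^1)'$. We use two consequences of the Gaussian upper bound for the heat kernel \cite[Chapters 6 and 7]{Ouh}. For $0<\theta\le1$, the operator $A^{-\theta}$ has a symmetric kernel satisfying
\begin{equation}\label{kernel}
0\le k_\theta(x,y)\le C|x-y|^{2\theta-3}.
\end{equation}
For $1<q<\infty$ and $\beta>0$,
\begin{equation}\label{semi}
\norm{A^\beta e^{-tA}}_{L^q\to L^q}\le Ct^{-\beta},\qquad \norm{A^\beta e^{-tA^2}}_{L^q\to L^q}\le Ct^{-\beta/2}.
\end{equation}
Moreover, $\norm\zeta_{C^\gamma(\overline\Omega)}\le C\norm{A^\gamma\zeta}_{L^q}$ if $0<\gamma<1$ and $q>3/\gamma$ \cite[Theorem 1.6.1]{Hen}.

\subsection{Hypotheses}

\begin{enumerate}[label=(H\arabic*)]
\item\label{h1} The sources $U$ and $S$ may also depend measurably on $(x,t)$. They are bounded, and uniformly Lipschitz continuous in the other variables. The function $\pi$ is Lipschitz continuous and $\bb\in W^{1,\infty}(0,T;L^\infty)$.
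\item\label{h2} The potential $\Psi\in C^2(\RR^N)$ is non-negative, with $|\Psi'|\le C(1+\Psi)$ and $-CI\le\Psi''(p)\le C(1+|p|^2)I$.
\item\label{h3} The tensor $\C$ has the usual symmetries and is of class $C^2$ on $\RR^N\times[0,1]$. It is bounded together with its first and second derivatives, and $\C e:e\ge c_*|e|^2$ for all symmetric $e$ and some $c_*>0$.
\item\label{h4} The initial data satisfy $\varphi_0,\sigma_0,z_0\in H^1$ and $0\le z_0\le1$.
\end{enumerate}

\begin{remark}
The quartic double well satisfies \ref{h2}. The stress-inhibited proliferation and the nutrient source of \cite{Cav,GLS} satisfy \ref{h1} if their coefficients are bounded and Lipschitz continuous and $\sigma$ is truncated to its physical range.
\end{remark}

\subsection{Weak formulation, well-posedness and blow-up results}

\begin{defn}\label{weak}
A weak solution to \eqref{sys}--\eqref{bc} is a quintuplet with the regularity
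\begin{gather*}
\varphi\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)'),\quad \mu\in L^2(0,T;H^1),\quad \uu\in L^\infty(0,T;H^1_0),\\
\sigma\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)'),\quad z\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),\quad 0\le z\le1,
\end{gather*}
which attains the initial data and satisfies the following for a.e.\ $t$. Equations \eqref{ch1} and \eqref{nut} hold weakly with test functions in $H^1$, equation \eqref{ch2} with test functions in $H^1\cap L^\infty$, and equation \eqref{ela} with test functions in $H^1_0$. For all $\zeta\in H^1$ with $0\le\zeta\le1$,
\begin{equation}\label{vi}
\into\big(\partial_tz+\pi(z)+W_{,z}\big)(\zeta-z)+\nabla z\cdot\nabla(\zeta-z)\dd x\ge0.
\end{equation}
\end{defn}

\begin{thm}\label{thmA}
Let $N\ge1$, assume \ref{h1}--\ref{h4}, and let $K(\C)<25/9$. Then there is exactly one weak solution. For some $\gamma>0$ and every $t_0\in(0,T)$,
\begin{equation}\label{reg}
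\varphi,z\in L^\infty(t_0,T;C^\gamma(\overline\Omega)),\qquad \uu\in L^\infty(t_0,T;C^{1,\gamma}(\overline\Omega)).
\end{equation}
If $(\varphi,\sigma,\uu,z)$ is the difference of the solutions for two sets of initial data, then $Y:=\norm\varphi_{(H^1)'}^2+\norm\sigma^2+\norm z^2$ satisfies
\begin{equation}\label{lip}
\sup_{[0,T]}Y+\int_0^T\norm{(\varphi,\sigma,\uu,z)}_{H^1}^2\dd t\le CY(0),
\end{equation}
with $C$ uniform for initial data in bounded subsets of $H^1$.
\end{thm}

\begin{thm}\label{thmB}
Let $N\ge6$ and $(x_*,t_*)\in Q$. Let $\Psi$ satisfy \ref{h2} and be constant near the origin, and take $\R=0$, $S=\pi=0$, $\sigma_0=z_0=1$. There exist a smooth tensor $\C=\C(\varphi)$ satisfying \ref{h3} with
\[
K(\C)=25/9,
\]
a datum $\varphi_0\in C_c^\infty(\Omega)$, and functions $U=U(x,t)$ and $\bb$ in $C^\infty(\overline Q)$ vanishing for $x$ near $x_*$, such that the problem has two weak solutions with the following properties.
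\begin{enumerate}[(i)]
\item They coincide and are smooth on $\overline\Omega\times[0,t_*)$. There, $|\eps(\uu)(x_*,t)|=c\,(t_*-t)^{-1/4}$ with $c>0$, and $\varphi(\cdot,t_*)$ is discontinuous at $x_*$.
\item They differ at every time $t>t_*$ sufficiently close to $t_*$.
\end{enumerate}
\end{thm}

\begin{remark}
Both theorems apply to the Cahn--Larch\'e system without nutrient and damage. In Theorem~\ref{thmB}, the terms $U$ and $\bb$ serve only to meet the boundary conditions. On $\RR^3$ the example has no forcing, and both continuations are smooth away from one point of space-time (Proposition~\ref{exact}).
\end{remark}

\begin{remark}
The critical material is anisotropic and is not proposed as a law for a real tissue. If one considers only isotropic materials, or only $N\le5$, the condition $K(\C)<25/9$ remains sufficient, but we do not claim that it is optimal.
\end{remark}

\section{Proof of the well-posedness theorem}\label{s3}

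\subsection{Time discretisation}

Existence requires no condition on the contrast. The argument is essentially that of \cite{Gar03}, and we include it because Section~\ref{s4} also uses it.

\begin{prop}\label{exist}
Under \ref{h1}--\ref{h4} there is a weak solution. Its norms in Definition~\ref{weak} are bounded uniformly for bounded $T$ and initial data bounded in $H^1$.
\end{prop}

\begin{proof}
\step{Discrete problem.} Let $\tau=T/n$ and $\bb^k=\bb(k\tau)$. Start from the initial data, with $\uu^0$ given by \eqref{ela}. Let $U^k,S^k$ be the time averages of the sources over the $k$-th step, with the state frozen at step $k-1$. Define $\sigma^k$ by the Neumann problem $\sigma^k-\tau\Delta\sigma^k=\sigma^{k-1}+\tau S^k$. Let $(\varphi^k,\uu^k,z^k)$ minimise
\[
\mathscr E(\varphi,\uu,z)-\into\bb^k\cdot\uu\dd x+\frac1{2\tau}\norm{\varphi-\varphi^{k-1}-\tau U^k}_*^2+\frac1{2\tau}\norm{z-z^{k-1}}^2
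\]
in $H^1\times H_0^1\times H^1$, subject to $\langle\varphi\rangle=\langle\varphi^{k-1}+\tau U^k\rangle$ and $0\le z\le1$. The means stay bounded, so the Poincar\'e and Korn inequalities give $\norm{(\varphi,\uu,z)}_{H^1}^2\le C(1+\mathscr E)$. The energy density is convex in the gradients, and hence a minimiser exists. With
\[
\mu^k:=\mathcal N\big(U^k-(\varphi^k-\varphi^{k-1})/\tau\big)+\big\langle\Psi'(\varphi^k)+W_{,\varphi}(\varphi^k,\eps(\uu^k),z^k)\big\rangle,
\]
its optimality conditions are the implicit Euler versions of \eqref{ch1}, \eqref{ch2}, \eqref{ela} and \eqref{vi}.

\step{Energy estimate.} We compare with $(\varphi^{k-1}+\tau\langle U^k\rangle,\uu^{k-1},z^{k-1})$ and use $|\Psi'|+|W_{,\varphi}|\le C(1+\Psi+W)$. Writing $\mathscr E^k$ for the energy at step $k$, we get
\[
\mathscr E^k-\into\bb^k\cdot\uu^k+\frac\tau2\norm{\nabla\mu^k}^2+\frac{\norm{z^k-z^{k-1}}^2}{2\tau}\le\mathscr E^{k-1}-\into\bb^{k-1}\cdot\uu^{k-1}+C\tau(1+\mathscr E^{k-1}).
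\]
Also $|\langle\mu^k\rangle|\le C(1+\mathscr E^k)$. The discrete Gronwall lemma, the nutrient equation tested with $\sigma^k$, and comparison in the equations give the discrete versions of all the stated bounds.

\step{Passage to the limit.} By the Aubin--Lions theorem, along a subsequence the interpolants $\varphi_\tau,\sigma_\tau,z_\tau$ converge in $L^2(Q)$ and a.e. Let $\uu(t)$ solve \eqref{ela} for the limits $\varphi(t),z(t)$. Coercivity gives
\[
\norm{\uu_\tau-\uu}_{H^1}\le C\norm{W_{,\eps}(\varphi_\tau,\eps(\uu),z_\tau)-W_{,\eps}(\varphi,\eps(\uu),z)}+C\tau,
\]
so $\uu_\tau\to\uu$ in $L^2(0,T;H^1)$ by dominated convergence. Therefore $\Psi'$, $W_{,\varphi}$ and $W_{,z}$ converge in $L^1(Q)$, and the sources converge in $L^2(Q)$. We can pass to the limit in every relation, using lower semicontinuity for $|\nabla z_\tau|^2$ in the time-integrated form of \eqref{vi}.
\end{proof}

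\subsection{A sharp weighted inequality for the shear strain}

\begin{lemma}\label{key}
For every compactly supported Lipschitz field $\uu:\RR^3\to\RR^3$ there is $\ww\in H^1(\RR^3;\RR^3)$ with $\norm{\nabla\ww}_+<\infty$ such that $r\diver\ww=\diver\uu$ and
\begin{equation}\label{keyineq}
\norm{(\eps(\uu)+r\eps(\ww))^D}_-^2\ge\frac{25}9\,\norm{\eps(\uu)-r\eps(\ww)}_-^2.
\end{equation}
If $\uu(-x)=-\uu(x)$ and $\uu$ vanishes on $\{x_3=0\}$, then $\ww$ has the same two properties.
\end{lemma}

The constant comes from the pair $\uu=\hx$, $\ww=2\hx/r$. For it, $r\eps(\uu)$ and $r^2\eps(\ww)$ have eigenvalues $(0,1,1)$ and $(-2,2,2)$, and the two sides of \eqref{keyineq} have equal integrands.

\begin{proof}
With $s=\log r$ we have $\norm F_-^2=\iint|rF|^2$, where $\iint$ denotes the integral over $(s,\hx)\in\RR\times S^2$. A subscript $T$ denotes the part tangent to the sphere, and a subscript $S$ marks differential operators on $S^2$.

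On each sphere, let $\uu_1$ be the $L^2$ projection of $\uu$ onto the six-dimensional space of fields $\boldsymbol A-\bc_T$, with $\boldsymbol A,\bc\in\RR^3$. This is the component that transforms under $O(3)$ as the vector representation. Put $\uu_2=\uu-\uu_1$. Both parts are Lipschitz and compactly supported, and $\uu_2(0)=0$. We define $\ww=\ww_1+\ww_2$ by linear rules that commute with $O(3)$. The strains with index $1$ are then orthogonal on each sphere to those with index $2$, and so are their deviators. Thus we may treat the two parts separately.

\step{The part $\uu_1$.} Write $\uu_1=\boldsymbol A(r)-\bc(r)_T$ and $\ba=\dot{\boldsymbol A}$, so that $\ba,\bc=O(r)$. Set
\[
\ww_1=-\int_r^\infty\ba(\varrho)\varrho^{-2}\dd\varrho-\bc_T/r.
\]
This field has compact support and $|\nabla\ww_1|\le C/r$. Differentiation gives
\begin{align*}
r\eps(\uu_1)&=(\bc\cdot\hx)I+((\ba-\bc)\cdot\hx)\,\hx\otimes\hx+\hx\odot(\ba+\bc-\dot\bc)_T,\\
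r^2\eps(\ww_1)&=r\eps(\uu_1)+\hx\odot\bc_T.
\end{align*}
The traces agree. Up to the common factor $4\pi/3$, the squared norm on the right of \eqref{keyineq} is $\int|\bc|^2\dd s$, and the one on the left is
\[
\int\tfrac83|\ba-\bc|^2+|2\ba+3\bc-2\dot\bc|^2\dd s\ge\tfrac25\int|5\bc-2\dot\bc|^2\dd s\ge10\int|\bc|^2\dd s.
\]
Here we minimised over $\ba$ and used $\int\bc\cdot\dot\bc\dd s=0$.

\step{The part $\uu_2$.} We drop the index and set
\[
f(x)=\int_0^1\uu(\lambda x)\cdot\hx\dd\lambda,\qquad \ZZ=\uu-\nabla(rf),\qquad \ww=\frac{\uu+f\hx}{r}.
\]
Since $f+\dot f=\uu\cdot\hx$, the field $\ZZ$ is tangential. We have $|\ww|+r|\nabla\ww|\le C\min\{1,r^{-2}\}$. Direct computation gives
\begin{align*}
r^2\eps(\ww)-r\eps(\uu)&=f(I-3\hx\otimes\hx)-\hx\odot\ZZ,\\
r\curl\uu&=(\curl_S\ZZ)\hx+\hx\times(\ZZ+\dot\ZZ),\\
r^2\curl\ww&=(\curl_S\ZZ)\hx+\hx\times(\dot\ZZ-2\nabla_Sf),\\
d:=r\diver\uu&=\ddot f+3\dot f+2f+\Delta_Sf+\diver_S\ZZ,
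\end{align*}
the last line in the sense of distributions. The first matrix is trace-free, so $r\diver\ww=\diver\uu$, and its squared norm is $6f^2+\frac12|\ZZ|^2$. Hence \eqref{keyineq} is equivalent to
\[
2\int_{\RR^3}\eps(\uu)^D:\eps(\ww)^D\dd x\ge\frac89\iint\big(6f^2+\tfrac12|\ZZ|^2\big).
\]
Integrating by parts, the left-hand side equals $\int\curl\uu\cdot\curl\ww+\frac43\diver\uu\diver\ww\dd x$. We must therefore show that
\[
\iint|\curl_S\ZZ|^2+|\dot\ZZ|^2-2(\ZZ+\dot\ZZ)\cdot\nabla_Sf+\tfrac43d^2-\tfrac{16}3f^2-\tfrac49|\ZZ|^2\ge0.
\]
Write $\ZZ=\nabla_S\zeta+\ZZ^\circ$ with $\diver_S\ZZ^\circ=0$. The field $\ZZ^\circ$ decouples, and its contribution is non-negative because $\int_{S^2}|\curl_S\ZZ^\circ|^2\ge2\int_{S^2}|\ZZ^\circ|^2$.

For the rest, we expand $f,\zeta,d$ in spherical harmonics, with eigenvalues $\Lambda=j(j+1)$, and take the Fourier transform in $s$, with frequency $\omega$. The degree $j=1$ is absent by the definition of $\uu_2$. Put $q=(1+i\omega)(2+i\omega)$, and keep the same letters for the coefficients. Then $d=(q-\Lambda)f-\Lambda\zeta$, and one mode contributes
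\[
\mathcal F=(\omega^2-\tfrac49)\Lambda|\zeta|^2-2\Lambda\operatorname{Re}\big((1+i\omega)\zeta\bar f\big)+\tfrac43|d|^2-\tfrac{16}3|f|^2.
\]
If $\Lambda=0$, then $\mathcal F=\frac43(|q|^2-4)|f|^2\ge0$. If $\Lambda\ge6$, we eliminate $\zeta$ and use $\operatorname{Re}((1+i\omega)q)=2-4\omega^2$ together with
\[
2\operatorname{Re}\big((1+i\omega)d\bar f\big)\ge-|d|^2-(1+\omega^2)|f|^2.
\]
This yields
\[
\mathcal F\ge\tfrac13|d|^2+\big(2\Lambda-\tfrac{31}3+7\omega^2\big)|f|^2-\big(\tfrac49-\omega^2\big)\frac{|d+(\Lambda-q)f|^2}{\Lambda},
\]
which is non-negative for $\omega^2\ge4/9$. For $\omega^2<4/9$ we use $|d+(\Lambda-q)f|^2\le\frac92|d|^2+\frac97|\Lambda-q|^2|f|^2$ and
\[
|\Lambda-q|^2=(\Lambda-2)^2+\omega^2(2\Lambda+5+\omega^2)\le\Lambda\big(\Lambda-\tfrac{10}3+3\omega^2\big).
\]
We conclude that
\[
\mathcal F\ge\Big(\frac13-\frac2\Lambda\Big)|d|^2+\frac{10\Lambda-59+37\omega^2}{7}\,|f|^2\ge0.
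\]

Finally, if $\uu$ is odd, then $\uu_1=0$, and the last assertion follows from the formula for $\ww_2$.
\end{proof}

\subsection{A priori estimates for the displacement}

Fix constants $0<c_*\le c^*$ and $M<\frac{25}9m$. We call a measurable symmetric tensor field $\A$ \emph{admissible} if it satisfies \eqref{shear} and $c_*|e|^2\le\A e:e\le c^*|e|^2$ on symmetric matrices. It acts as zero on skew-symmetric matrices. This class is convex and invariant under rotations.

Let $\uu,\ww$ be as in Lemma~\ref{key}, and put $E_\pm=\eps(\uu)\pm r\eps(\ww)$. Since $E_-$ is trace-free, polarisation gives
\[
4\int_{\RR^3}\A\nabla\uu:\nabla\ww\dd x=\int_{\RR^3}\frac{\A E_+:E_+-\A E_-:E_-}{r}\dd x\ge\Big(m-\frac9{25}M\Big)\norm{E_+^D}_-^2.
\]
From $2\eps(\uu)^D=E_+^D+E_-$ and \eqref{keyineq} we get $\frac25\norm{E_+^D}_-\le2\norm{\eps(\uu)^D}_-\le\frac85\norm{E_+^D}_-$. In particular $\norm{E_-}_-\le3\norm{\eps(\uu)}_-$. By \eqref{korn}, there is thus $c_0>0$ such that
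\begin{equation}\label{infsup}
\int_{\RR^3}\A\nabla\uu:\nabla\ww\dd x\ge c_0\norm{\nabla\uu}_-^2,\qquad \norm{\nabla\ww}_+\le C\norm{\nabla\uu}_-.
\end{equation}
After halving $c_0$, the first inequality also holds for every tensor field $\widetilde\A$ on $3\times3$ matrices with $|\widetilde\A-\A|\le\eta_0$, for a small $\eta_0>0$. We take $\eta_0$ so small that such a field is also coercive on $H_0^1$.

\begin{prop}\label{morrey}
There are $\nu\in(1,3/2)$ and $C>0$ with the following property. If $\A$ is admissible, $F\in L^6$, and $\uu\in H_0^1$ solves $\diver(\A\nabla\uu)=\diver F$, then
\[
\int_{\Omega\cap B_\rho(x_0)}|\nabla\uu|^2\dd x\le C\rho^\nu\norm F_{L^6}^2\qquad\text{for all }x_0\in\overline\Omega,\ \rho>0.
\]
\end{prop}

\begin{proof}
\step{Interior decay.} Let $\vv\in H^1(B_R)$ solve $\diver(\widetilde\A\nabla\vv)=0$, with $\widetilde\A$ as above. We claim that, for some $\gamma_0>0$,
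\begin{equation}\label{decay}
\int_{B_\rho}|\nabla\vv|^2\dd x\le C\Big(\frac\rho R\Big)^{1+\gamma_0}\int_{B_R}|\nabla\vv|^2\dd x,\qquad0<\rho\le R.
\end{equation}
We may assume that the coefficients are smooth. Indeed, mollification preserves the assumptions, and the solutions with the same boundary values converge in $H^1$.

Let $\eta\in C_c^\infty(B_R)$ be radial and equal to $1$ on $B_{R/2}$, with $|\nabla\eta|\le C/R$. A bar denotes the mean over $O=B_R\setminus B_{R/2}$. Apply Lemma~\ref{key} to $\vv_\eta=\eta(\vv-\bar\vv)$, and test the equation with $\eta(\ww-\bar\ww)$. By \eqref{infsup} and the Poincar\'e inequality on $O$,
\begin{align*}
c_0\norm{\nabla\vv_\eta}_-^2&\le\int\widetilde\A\big((\vv-\bar\vv)\otimes\nabla\eta\big):\nabla\ww-\widetilde\A\nabla\vv:\big((\ww-\bar\ww)\otimes\nabla\eta\big)\dd x\\
&\le C\norm{\nabla\vv}_{L^2(O)}\norm{\nabla\ww}_{L^2(O)}\le CR^{-1/2}\norm{\nabla\vv}_{L^2(O)}\norm{\nabla\vv_\eta}_-.
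\end{align*}
Hence the finite quantity $\mathcal I(\rho)=\int_{B_\rho}|\nabla\vv|^2r^{-1}\dd x$ satisfies
\[
\mathcal I(R/2)\le CR^{-1}\norm{\nabla\vv}_{L^2(O)}^2\le C\big(\mathcal I(R)-\mathcal I(R/2)\big).
\]
Filling the hole as in \cite{Wid}, we get $\mathcal I(R/2)\le\frac C{C+1}\mathcal I(R)$. The same holds for all smaller radii. Iteration gives $\mathcal I(\rho)\le C(\rho/R)^{\gamma_0}\mathcal I(R/2)$ for $\rho\le R/2$, and \eqref{decay} follows.

\step{Boundary decay.} Suppose now that $\vv$ solves the equation in $B_R\cap\{x_3>0\}$ and vanishes on the flat part of the boundary. After the same approximation, extend $\vv$ by $\vv(-x)=-\vv(x)$, and extend the tensors evenly under $x\mapsto-x$. Then $\vv_\eta$ is Lipschitz, and the equation holds for test functions vanishing on $\{x_3=0\}$. By the last assertion of Lemma~\ref{key}, $\bar\vv=\bar\ww=0$ and $\eta\ww$ is such a test function. So \eqref{decay} holds again.

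Near a point of $\Gamma$, a rotation followed by the usual flattening turns an admissible tensor into one within $CR$ of an admissible tensor. Thus there is $R_0>0$ such that, for $R\le R_0$, estimate \eqref{decay} holds on the sets $\Omega_\rho=\Omega\cap B_\rho(x_0)$ with $x_0\in\Gamma$, for solutions vanishing on $\Gamma$. It extends to all $x_0\in\overline\Omega$: we use the interior estimate up to the radius $\operatorname{dist}(x_0,\Gamma)$, and the estimate at the nearest boundary point for larger radii.

\step{The inhomogeneous problem.} Compare $\uu$ in $\Omega_R$ with the solution of the homogeneous system having the same boundary values. The difference has Dirichlet energy at most $C\int_{\Omega_R}|F|^2$, so
\[
\int_{\Omega_\rho}|\nabla\uu|^2\dd x\le C\Big(\frac\rho R\Big)^{1+\gamma_0}\int_{\Omega_R}|\nabla\uu|^2\dd x+CR^2\norm F_{L^6}^2.
\]
Since $\norm{\nabla\uu}\le C\norm F$, Campanato's iteration lemma \cite[Lemma 5.13]{GiaM} gives the claim for every $\nu<\min\{1+\gamma_0,2\}$.
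\end{proof}

From now on we fix $\theta$ with $(3-\nu)/2<\theta<1$.

\begin{lemma}\label{trace}
Let $g\ge0$ satisfy $\int_{\Omega\cap B_\rho(x_0)}g\dd x\le C_g\rho^\nu$ for all $x_0\in\overline\Omega$ and $\rho>0$. Then
\[
\norm{A^{-\theta}g}_{L^\infty}\le CC_g,\qquad \into g\zeta^2\dd x\le CC_g\norm\zeta_\theta^2\quad\text{for all }\zeta\in H^1.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{kernel} by summing over dyadic annuli, because $2\theta-3+\nu>0$. By Schur's test, the operator with kernel $g(x)^{1/2}k_\theta(x,y)g(y)^{1/2}$ has norm at most $\norm{A^{-\theta}g}_{L^\infty}$ on $L^2$. It is the product of $g^{1/2}A^{-\theta/2}$ with its adjoint, which gives the second bound.
\end{proof}

\subsection{Continuous dependence and regularity}

Let $K(\C)<25/9$ and consider any weak solution. For a.e.\ $t$, the tensor $\C(\varphi,z)$ is admissible. The force $\bb$ is the divergence of a bounded field, namely the gradient of its Newtonian potential, and $\varphi$ is bounded in $L^6$. By Proposition~\ref{morrey} and H\"older's inequality,
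\begin{equation}\label{gbound}
\int_{\Omega\cap B_\rho(x_0)}1+|\varphi|^3+|\eps(\uu)|^2\dd x\le C\rho^\nu
\end{equation}
uniformly in $x_0,\rho,t$. By Lemma~\ref{trace}, equation \eqref{ch2} then holds for all test functions in $H^1$.

\step{Continuous dependence.} Take two weak solutions, indexed by $i=1,2$, and denote their difference by $(\varphi,\mu,\sigma,\uu,z)$. We write $[\,\cdot\,]$ for the difference of a nonlinear term, and set
\[
g=1+\sum_{i=1}^2\big(|\varphi_i|^2+|\eps(\uu_i)|^2\big),\qquad \Theta=\norm\varphi_\theta+\norm z_\theta.
\]
Testing the difference of \eqref{ela} with $\uu$ and applying Lemma~\ref{trace}, we obtain
\begin{equation}\label{udiff}
\norm\uu_{H^1}+\norm{[W_{,\eps}]}\le C\norm{g^{1/2}(|\varphi|+|z|)}\le C\Theta.
\end{equation}
Hypotheses \ref{h2} and \ref{h3} give $|[\Psi']|+|[W_{,\varphi}]|+|[W_{,z}]|\le Cg(|\varphi|+|z|)+Cg^{1/2}|\eps(\uu)|$. Hence, for $\zeta\in H^1$,
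\[
\into\big(|[\Psi']|+|[W_{,\varphi}]|+|[W_{,z}]|\big)|\zeta|\dd x\le C\Theta\norm\zeta_\theta,\qquad \norm{[U]}+\norm{[S]}\le C(\Theta+\norm\sigma).
\]
We test the differences of \eqref{ch1}, \eqref{ch2} and \eqref{nut} with $A^{-1}\varphi$, $\varphi-A^{-1}\varphi$ and $\sigma$, respectively. In each inequality \eqref{vi} we insert the other damage variable. The terms containing $\mu$ cancel, and we find
\[
\tfrac12Y'+\norm{\nabla\varphi}^2+\norm{\nabla\sigma}^2+\norm{\nabla z}^2\le C(\Theta^2+\norm\sigma^2).
\]
Since $\theta<1$, interpolation bounds the right-hand side by $\frac12(\norm{\nabla\varphi}^2+\norm{\nabla z}^2)+CY$. Gronwall's lemma and \eqref{udiff} give \eqref{lip}, and in particular uniqueness. The uniformity of the constant then follows from Proposition~\ref{exist}.

\step{Regularity of the order parameter.} Put $h=\Psi'(\varphi)+W_{,\varphi}$. Equations \eqref{ch1}--\eqref{ch2} give $\partial_t\varphi+A^2\varphi=A^{1+\theta}H$, where
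\[
H=A^{-\theta}\big((2-A^{-1})\varphi+(A^{-1}-1)h+A^{-1}U\big).
\]
By \eqref{gbound} and Lemma~\ref{trace}, $H\in L^\infty(Q)$. Duhamel's formula holds, as one checks on each eigenfunction of $A$. For $0<\gamma<1-\theta$ and $q>3/\gamma$, estimate \eqref{semi} yields
\[
\norm{A^\gamma\varphi(t)}_{L^q}\le\norm{A^\gamma e^{-tA^2}\varphi_0}_{L^q}+C\int_0^t(t-s)^{-(1+\theta+\gamma)/2}\dd s.
\]
This is bounded for $t\ge t_0$, which proves \eqref{reg} for $\varphi$.

\step{Regularity of the damage and the displacement.} Let $0\le\zeta\in C^1(\overline\Omega)$ and $\delta>0$. For small $\lambda>0$, the functions
\[
z+\lambda\zeta\min\{1,(1-z)/\delta\},\qquad z-\lambda\zeta\min\{1,z/\delta\}
\]
are admissible in \eqref{vi}. In both cases the term containing $|\nabla z|^2/\delta$ is non-positive and can be dropped. Since $\partial_tz$ and $\nabla z$ vanish a.e.\ on $\{z=0\}\cup\{z=1\}$, letting $\delta\to0$ gives
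\[
\Big|\into\partial_tz\,\zeta+\nabla z\cdot\nabla\zeta\dd x\Big|\le\into|\pi(z)+W_{,z}|\,\zeta\dd x.
\]
Thus $\partial_tz+Az$ is a function bounded in modulus by $1+|\pi(z)+W_{,z}|$. By Lemma~\ref{trace}, it equals $A^\theta\widetilde H$ with $\widetilde H\in L^\infty(Q)$. The previous argument, now with the integrable kernel $(t-s)^{-\theta-\gamma}$, proves \eqref{reg} for $z$.

For $t\ge t_0$, the coefficients and the eigenstrain in \eqref{ela} are now uniformly H\"older continuous. The Schauder estimates for elliptic systems \cite[Chapter 5]{GiaM} give \eqref{reg} for $\uu$. This proves Theorem~\ref{thmA}.\qed

\section{Proof of the blow-up theorem}\label{s4}

We move $(x_*,t_*)$ to the origin and first work on $\RR^4\setminus\{0\}$, with $N=6$. A function has \emph{degree} $k$ if $F(\lambda x,\lambda^4t)=\lambda^kF(x,t)$ for all $\lambda>0$. Functions of degree zero are identified with functions on the compact manifold $\Sp=\{r^8+t^2=1\}$.

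All our tensors have the form
\[
\C_Be=e^D+(B:e)B,\qquad B\in\mathfrak B:=\{B=B^t:\ \tr B>0,\ |B^D|\le4/3\}.
\]
The set $\mathfrak B$ is convex. Each $\C_B$ is positive definite and satisfies \eqref{shear} with $m=1$ and $M=1+\frac{16}9=\frac{25}9$.

\subsection{The order parameter}

We look for $\varphi=\Delta\chi$ and $\mu=\partial_t\chi$, so that $\partial_t\varphi=\Delta\mu$. The force that the elastic energy must supply is then $P:=\mu+\Delta\varphi$.

\begin{lemma}\label{profile}
There is a smooth map $\chi=(\chi',\chi_4,\chi_5,\chi_6)$ of degree $2$ on $\RR^4\setminus\{0\}$, consisting of a radial vector field $\chi'\in\RR^3$ and three radial scalars, with the following properties.
\begin{enumerate}[(i)]
\item The map $\hat\varphi=(\varphi',\varphi_4,\varphi_5)$ embeds $\Sp$ in $\RR^5$, and $\varphi'(x,0)=\hx$.
\item We have $\chi_6=0$ for $t\le0$ and $\varphi_6\not\equiv0$, and $\varphi_6$ has no zeros on the support of $P_6$.
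\item For $t\ne0$, $\int_{\RR^3}P\cdot\partial_t\varphi\dd x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{The profiles.} Choose a smooth $F$ with $F(r)=r$ on $[0,\frac12]$, $F\ge\frac12$ on $[\frac12,\infty)$ and $F=1$ for large $r$, such that
\[
\int_0^\infty(F-1)r^3\dd r=0,\qquad E_F:=\int_0^\infty\big(\dot F^2+2F^2-2\big)\dd r<0.
\]
To find it, smooth the corner of $\min\{r,1\}$, for which $E_F=-1$. Then restore the first condition by adding $R^{-4}\beta(r/R)$ with a suitable $0\le\beta\in C_c^\infty(1,2)$. This changes $E_F$ by $O(R^{-3})$. The first condition says that $(F(|y|)-1)\hat y$ has no dipole moment, so its Newtonian potential has compact support. Hence there is a smooth radial vector field $X'$ with $\Delta X'=F(|y|)\hat y$ and $X'=|y|y/4$ for large $|y|$.

Let $X_4$ be smooth and radial, with $X_4=1/(2|y|^2)$ for $|y|\ge\frac14$. Let $X_5\in C_c^\infty(\RR^3)$ be radial, with $\Delta X_5>0$ for $|y|\le\frac12$.

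For the last profile, let $\mathcal K$ be the fundamental solution of $\partial_t+\Delta^2$, extended by zero to $t\le0$. It is smooth for $x\ne0$. The function
\[
V(x,t)=\int_0^\infty s^{1/4}\,\mathcal K(x,t-s)\dd s
\]
has degree $2$, vanishes for $t\le0$, and is a smooth solution of $\partial_tV+\Delta^2V=0$ on $\{x\ne0\}$. In particular, $V(\cdot,1)$ decays rapidly. Its Fourier transform is
\[
\int_0^1s^{1/4}e^{-(1-s)|\xi|^4}\dd s=|\xi|^{-4}+O(|\xi|^{-8})\qquad\text{as }|\xi|\to\infty.
\]
Hence the distribution $\Delta V(\cdot,1)$ equals $-1/(4\pi|y|)$ plus a bounded function, and it is negative on some closed ball $\overline B_{r_1}$. Modify it inside that ball so that it becomes smooth, stays radial and negative, and keeps its integral. By Newton's theorem, the result is $\Delta X_6$ for a smooth radial $X_6$ that equals $V(\cdot,1)$ outside $B_{r_1}$.

\step{Definition of $\chi$.} For positive constants $\ell,a_4,a_5,a_6$, put $\lambda=\ell|t|^{1/4}$, $y=x/\lambda$ and
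\begin{align*}
\chi'&=\lambda^2X'(y),&\chi_4&=a_4\operatorname{sgn}(t)\lambda^2X_4(y),\\
\chi_5&=a_5\mathbf 1_{t<0}\,\lambda^2X_5(y),&\chi_6&=a_6\mathbf 1_{t>0}\,t^{1/2}X_6(x/t^{1/4}).
\end{align*}
Near a point $(x,0)$ with $x\ne0$, these functions equal $rx/4$, $a_4\ell^4t/(2r^2)$, $0$ and $a_6V$. So $\chi$ is smooth. The function $P_6=\partial_t\chi_6+\Delta^2\chi_6$ is supported in $\{t>0,\ r\le r_1t^{1/4}\}$, where $\varphi_6<0$. This proves (ii).

The set where $|\varphi'|<\frac12$ is $\{|y|<\frac12\}$. There $\varphi'=y$, and $\varphi_5$ determines the sign of $t$. On $\{|y|>\frac14\}\cup\{t=0\}$ we have $\varphi'/|\varphi'|=\hx$ and $\varphi_4=a_4\ell^4t/r^4$. These formulas recover the point of $\Sp$ uniquely and smoothly from $\hat\varphi$, which proves (i).

\step{Choice of the constants.} Consider a component $\lambda^2X(y)$, with $\Phi=\Delta X$. Since $\int\mu\cdot\partial_t\varphi=-\int|\nabla\mu|^2$, its contribution to the integral in (iii) at $t=\pm1$ is
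\[
-\ell^5D(X)\mp\ell E(X),\qquad D(X)=\frac1{16}\int|\nabla(2X-y\cdot\nabla X)|^2,\quad E(X)=\frac14\int\Delta\Phi\cdot(y\cdot\nabla\Phi).
\]
All these integrals are finite. Integration by parts gives $E(X')=\frac\pi2E_F<0$, and $E(X)=\frac18\int|\nabla\Phi|^2>0$ for the three scalar profiles.

Fix $\ell$ so small that the contributions of $\chi'$ at $t=1$ and of $\chi_5$ at $t=-1$ are positive. Those of $\chi'$ at $t=-1$ and of $\chi_6$ at $t=1$ are negative. Fix $a_4$ so small that adding $\chi_4$ to $\chi'$ changes neither sign. We can then choose $a_5$ to make the total vanish at $t=-1$, and $a_6$ to make it vanish at $t=1$. Homogeneity gives (iii).
\end{proof}

\subsection{The displacement and the stress}

The scalar $P\cdot\partial_r\varphi$ is radial. By (iii) and the identity $r\partial_r\varphi=-4t\partial_t\varphi$,
\[
J(r,t):=\int_0^r\varrho^3\,(P\cdot\partial_r\varphi)(\varrho,t)\dd\varrho=4t\int_r^\infty\varrho^2\,(P\cdot\partial_t\varphi)(\varrho,t)\dd\varrho.
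\]
This function has degree $1$. By the first expression, $J/r^4$ is smooth and odd in $r$ when $t\ne0$. By the second, $J$ is smooth for $r>0$ and all $t$. As $t\to0$ it has the form $J=j_0\,t/r^3+O(t^2)$, for a constant $j_0$.

For a large parameter $L$, define
\[
\delta_L=-\frac{3j_0}{5L^2},\qquad h=L\,(r^8+\delta_L\,tr^4+t^2)^{-1/8},\qquad \kappa=\frac53-\int_r^\infty\frac{J}{\varrho^4h^2}\dd\varrho.
\]
The last integrand and its derivatives in $t$ and $\delta_L$ are $O(L^{-2}\varrho^{-5})$ as $\varrho\to\infty$. Together with the properties of $J$, this shows that $\kappa$ is smooth of degree zero and that $\kappa\to5/3$ in $C^\infty(\Sp)$ as $L\to\infty$. Set
\[
\uu=hx,\qquad e=\eps(\uu),\qquad \T=2\kappa h\,I+r\partial_r(\kappa h)(I-\hx\otimes\hx).
\]
These fields are smooth on $\RR^4\setminus\{0\}$. Their eigenvalues, with the radial one first, are
\[
e:\ h\,(\alpha,1,1),\qquad \T:\ h\,\big(2\kappa,\ \kappa(1+\alpha)+\dot\kappa,\ \kappa(1+\alpha)+\dot\kappa\big),
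\]
where
\[
\alpha=1+\frac{\dot h}h=\frac{t^2+\frac12\delta_L\,tr^4}{r^8+\delta_L\,tr^4+t^2}.
\]
Differentiating along rays, we find
\begin{equation}\label{force}
\diver\T=0,\qquad \tfrac12\big(\partial_r\T:e-\T:\partial_re\big)=r^{-3}\partial_r\big(r^4h^2\partial_r\kappa\big)=P\cdot\partial_r\varphi.
\end{equation}

\begin{lemma}\label{Bstar}
For large $L$ there is a smooth $B_*:\Sp\to\mathfrak B$ with $\C_{B_*}e=\T$. On $\Sp$, the functions $\tr B_*$, $(B_*:e)/L$ and $(\tr e)/L$ are bounded below by a positive constant independent of $L$.
\end{lemma}

\begin{proof}
For $\Xi=\T-e^D$ we compute
\begin{align*}
\Xi:e&=\tfrac23h^2\big(3\kappa(1+2\alpha)+3\dot\kappa-(1-\alpha)^2\big),\\
|\Xi^D|^2&=\tfrac23h^2\big((1+\kappa)(1-\alpha)-\dot\kappa\big)^2,\qquad \tr\Xi=2h\big(\kappa(2+\alpha)+\dot\kappa\big).
\end{align*}
As $L\to\infty$, we have $h/L\to1$ and $\alpha\to t^2\in[0,1]$ in $C^\infty(\Sp)$. So $B_*:=\Xi/\sqrt{\Xi:e}$ is well defined and of degree zero. It satisfies $\C_{B_*}e=\T$ and the stated lower bounds.

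It remains to show that $|B_*^D|\le4/3$, that is,
\[
\mathcal H_L:=\tfrac{16}9\big(3\kappa(1+2\alpha)+3\dot\kappa-(1-\alpha)^2\big)-\big((1+\kappa)(1-\alpha)-\dot\kappa\big)^2\ge0.
\]
In $C^2(\Sp)$ this function converges to $\mathcal H_\infty=\frac{80}9t^2(4-t^2)$. The three quantities $\alpha$, $\kappa-\frac53$ and $\dot\kappa$ vanish at $t=0$. As a polynomial in them, $\mathcal H_L$ has no constant term, and its linear part is
\[
\tfrac{32}9(10\alpha+3\dot\kappa)=\tfrac{32}9\big(5\delta_L+3j_0L^{-2}\big)\frac t{r^4}+O(t^2)=O(t^2),
\]
by the choice of $\delta_L$. Thus $\mathcal H_L-\mathcal H_\infty$ vanishes on $\{t=0\}$ together with its gradient. Taylor's formula gives $|\mathcal H_L-\mathcal H_\infty|\le o(1)\,t^2$ on $\Sp$ as $L\to\infty$, and so $\mathcal H_L\ge0$ for large $L$.
\end{proof}

\subsection{The elasticity tensor}

\begin{prop}\label{exact}
For large $L$ there is a smooth map $B:\RR^6\to\mathfrak B$, even in the sixth variable and constant outside a compact set, such that, with $\C(p)=\C_{B(p)}$ and $\R=0$,
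\[
\partial_t\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+W_{,\varphi}(\varphi,\eps(\uu)),\qquad \diver\big(\C(\varphi)\eps(\uu)\big)=0
\]
on $\RR^4\setminus\{0\}$. Changing the signs of $\varphi_6$ and $\mu_6$ gives a second solution, which agrees with the first for $t\le0$.
\end{prop}

\begin{proof}
The function $\beta=(\hat\beta,\beta_6):=P/((B_*:e)\tr e)$, with values in $\RR^5\times\RR$, has degree zero and size $O(L^{-2})$. By Lemma~\ref{profile}(ii), the quotient $\beta_6/\varphi_6$, set to zero off the support of $P_6$, is smooth and also $O(L^{-2})$.

Let $\Pi$ be the nearest point projection from a tubular neighbourhood $\mathcal U$ onto the manifold $\mathcal M=\hat\varphi(\Sp)$. For $p=(\hat p,p_6)\in\mathcal U\times\RR$ define
\[
\widetilde B(p)=B_*+\Big(\hat\beta\cdot(\hat p-\Pi\hat p)+\frac{\beta_6}{2\varphi_6}\big(p_6^2-\varphi_6^2\big)\Big)I,
\]
where all functions on $\Sp$ are evaluated at $\hat\varphi^{-1}(\Pi\hat p)$. Fix a cut-off $\vartheta\in C_c^\infty(\mathcal U\times\RR;[0,1])$ that is independent of $L$, even in $p_6$ and equal to $1$ near $\varphi(\Sp)$. We have $\widetilde B^D=B_*^D$, and $\tr\widetilde B>0$ on the support of $\vartheta$ for large $L$. By convexity, $B:=\vartheta\widetilde B+(1-\vartheta)I$ takes values in $\mathfrak B$.

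Since $B(\varphi)=B_*$, the stress is $\T$, which is divergence-free. We now check that $W_{,\varphi}=P$. Let $n$ be either the sixth unit vector or a vector $(\hat n,0)$ with $\hat n$ normal to $\mathcal M$ at $\hat\varphi$. Then $\partial_nB(\varphi)=(\beta\cdot n)I$, and so
\[
W_{,\varphi}\cdot n=(B_*:e)(\partial_nB:e)=P\cdot n.
\]
Next, differentiating $\T=\C(\varphi)e$ gives
\[
W_{,\varphi}\cdot\partial_{x_i}\varphi=\tfrac12\big(\partial_{x_i}\T:e-\T:\partial_{x_i}e\big),\qquad i=1,2,3.
\]
The right-hand sides form an $O(3)$-equivariant vector field, and so do the quantities $P\cdot\partial_{x_i}\varphi$. Both fields are therefore radial, and they agree by \eqref{force}. For $t\ne0$, the vectors $\partial_{x_i}\hat\varphi$ span the tangent space of $\mathcal M$. Hence the vectors $\partial_{x_i}\varphi$ and the vectors $n$ span $\RR^6$. It follows that $W_{,\varphi}=P$ for $t\ne0$, and by continuity also for $t=0$.

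The last assertion holds because $B$ is even in $p_6$.
\end{proof}

If $N>6$, we set the remaining components of $\chi$ to zero and let $\vartheta$ cut off in the new variables as well. In all cases $\C$ satisfies \ref{h3} and $K(\C)\le25/9$.

\subsection{Passage to the bounded domain}

\step{The first solution.} Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near the origin, and set
\[
\varphi^+=\Delta(\eta\chi),\qquad \uu^+=\eta\uu,\qquad \mu^+=-\Delta\varphi^++W_{,\varphi}(\varphi^+,\eps(\uu^+)).
\]
Multiplying $\chi$ and $\uu$ by a constant $a>0$ and replacing $\C$ by $\C(\cdot/a)$ preserves Proposition~\ref{exact}. Since $\varphi^+$ is bounded, we may thus assume that it takes values in an open ball about the origin where $\Psi$ is constant. Define
\[
U=\Delta(\eta\,\partial_t\chi-\mu^+),\qquad \bb=-\diver\big(\C(\varphi^+)\eps(\uu^+)\big).
\]
By Proposition~\ref{exact}, these functions vanish for $x$ near the origin, so they are smooth on $\overline Q$. Moreover, $\langle U\rangle=0$.

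The equations hold classically for $t\ne0$, with $\sigma=z=1$. Writing $\rho=r+|t|^{1/4}$, homogeneity gives
\[
|\nabla\varphi^+|+|\nabla\uu^+|\le C\rho^{-1},\qquad |\mu^+|+|\nabla\mu^+|\le C\rho^{-3}.
\]
Now $\into\rho^{-2}\le C$ and $\into\rho^{-6}\le C|t|^{-3/4}$, and $\varphi^+$ is continuous in time with values in $L^2$. Hence we have a weak solution on the whole time interval. It satisfies assertion (i) of Theorem~\ref{thmB}, because $\eps(\uu^+)(0,t)=aL|t|^{-1/4}I$ and the first three components of $\varphi^+(\cdot,0)$ equal $a\hx$ near the origin.

\step{The second solution.} Let $\varphi^-,\mu^-$ be obtained from $\varphi^+,\mu^+$ by changing the sign of the sixth component. Then $(\varphi^-,\mu^-,\uu^+)$ is a weak solution with the same force $\bb$, but with $U_6$ replaced by $-U_6$. For $t\le0$ we have $\chi_6=0$, and $\partial_{p_6}\C$ vanishes on $\{p_6=0\}$. So $U_6=0$ for $t\le0$. Since $U_6$ is smooth,
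\begin{equation}\label{flat}
|U_6|\le C_kt^k\qquad\text{for all }t>0\text{ and all }k\in\mathbb N.
\end{equation}

Let $t_n\downarrow0$. Let $(\varphi^n,\mu^n,\uu^n)$ equal $(\varphi^-,\mu^-,\uu^+)$ up to time $t_n$, and continue it by Proposition~\ref{exist} with the source $U$. The difference $\psi=\varphi^n-\varphi^-$ has zero mean. Since $|\eps(\uu^+)|\le Ct^{-1/4}$, the elasticity equations give
\[
\norm{\eps(\uu^n-\uu^+)}\le Ct^{-1/4}\norm\psi.
\]
The derivative $\C'$ has compact support and $\varphi^-$ is bounded, so $|\C'(\varphi^n)|\,|\psi|\le C$. This makes $\psi$ an admissible test function in \eqref{ch2}, by truncation. Expanding the quadratic terms, it also gives
\[
\big|\big(W_{,\varphi}(\varphi^n,\eps(\uu^n))-W_{,\varphi}(\varphi^-,\eps(\uu^+))\big)\cdot\psi\big|\le C|\eps(\uu^+)|^2|\psi|^2+C|\eps(\uu^n-\uu^+)|^2.
\]
Test the differences of \eqref{ch1} and \eqref{ch2} with $\mathcal N\psi$ and $\psi$, and use $\Psi''\ge-CI$. For $t>t_n$ we obtain
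\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm\psi_*^2+\norm{\nabla\psi}^2\le Ct^{-1/2}\norm\psi^2+2\norm{U_6}_*\norm\psi_*.
\]
By \eqref{flat} and the inequality $\norm\psi^2\le\norm\psi_*\norm{\nabla\psi}$, it follows that
\[
\frac{\mathrm d}{\mathrm dt}\norm\psi_*^2\le\frac{C_0}t\norm\psi_*^2+C_kt^k,\qquad \psi(t_n)=0,
\]
with constants independent of $n$, and $C_0$ independent of $k$. Choose $k>C_0+1$, multiply by $t^{-C_0}$ and integrate. This yields $\norm{\psi(t)}_*\le Ct$, uniformly in $n$.

The data $\varphi^-(t_n)$ are bounded in $H^1$, so the sequence is bounded in the spaces of Definition~\ref{weak}. Its sources converge uniformly to $U$ by \eqref{flat}. The last step in the proof of Proposition~\ref{exist} gives a subsequence converging to a weak solution with source $U$. Its order parameter $\widetilde\varphi$ equals $\varphi^+$ for $t\le0$, and
\[
\norm{\widetilde\varphi(t)-\varphi^-(t)}_*\le Ct\qquad\text{for }t>0.
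\]
On the other hand, $\chi_6$ has degree $2$, so for small $t>0$,
\[
\norm{\varphi^+(t)-\varphi^-(t)}_*=2\norm{\nabla(\eta\chi_6(t))}\ge c\,t^{5/8}
\]
with $c>0$. Hence $\widetilde\varphi(t)\ne\varphi^+(t)$ for all small $t>0$, which is assertion (ii). Finally, Theorem~\ref{thmA} excludes $K(\C)<25/9$, so $K(\C)=25/9$. This proves Theorem~\ref{thmB}.\qed

\end{document}
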